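\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\gS}{\mathfrak S}
\newcommand{\rhoph}{\rho_{\rm ph}}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Accuracy and divergence of the renormalized expansion]{Exponential accuracy and divergence of the renormalized expansion of Dirac's polarized vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravejat, Lewin and S\'er\'e proved that the physical density of the reduced Bogoliubov-Dirac-Fock vacuum has an asymptotic expansion in the physical coupling constant, when the renormalization constant $Z_3$ stays away from $0$ and $1$. We estimate the remainder for all $0<Z_3<1$, uniformly in the order and with optimal rates. The optimally truncated series is exponentially accurate, and we compute the first term beyond all orders. We also determine the radius of convergence of the Borel transform, and prove that the series is neither convergent nor Borel summable unless the external density is real analytic. In particular it diverges for every compactly supported nucleus. Divergence is not universal, however: we construct a dense set of external densities for which the series converges.
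\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

The reduced Bogoliubov-Dirac-Fock model is a mean-field approximation of Quantum Electrodynamics \cite{CI,HLSa,HLSb,GLS09}. It has both a nonperturbative vacuum and a renormalized perturbation series. In this paper we determine how well the series describes the vacuum, and we study whether it converges.

Let $D^0=\boldsymbol\alpha\cdot(-i\nabla)+\beta$ be the free Dirac operator and $\Pi_\Lambda$ the projector of $L^2(\R^3,\C^4)$ onto the momenta $|p|\le\Lambda$, with $\Lambda\ge1$. On the range of $\Pi_\Lambda$, let $P^0_\pm$ be the positive and negative spectral projectors of $D^0$. Given a real external density $\nu$ and a bare coupling constant $\alpha>0$, the polarized vacuum solves
\begin{equation}\label{scf}
\begin{cases}
Q+P^0_-=\chi_{(-\infty,0)}(D)+\delta,\qquad 0\le\delta\le\chi_{\{0\}}(D),\\
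D=\Pi_\Lambda\big(D^0+\alpha(\rho_Q-\nu)*|x|^{-1}\big)\Pi_\Lambda,
\end{cases}
\end{equation}
where $\rho_Q(x)={\rm Tr}_{\C^4}Q(x,x)$. We measure densities in the Hilbert spaces $X^s$ with norms
$$\|f\|_s^2=\int_{\R^3}E(k)^{2s+2}\,\frac{|\widehat f(k)|^2}{|k|^2}\,dk,\qquad E(k)=\sqrt{1+|k|^2}.$$
Thus $X^{-1}=\cC$ is the Coulomb space, and $X^s=H^s\cap\cC$ for $s\ge0$. We write $X=X^0=L^2\cap\cC$ and $\|\cdot\|=\|\cdot\|_0$.

The following is known for all $\alpha>0$ and $\nu\in\cC$ (\cite{HLSb,GLS09}; see \cite[Theorem 1]{Lewin} and its proof). The functional
\begin{equation}\label{energy}
{\rm Tr}\,|D^0|\big(P^0_+QP^0_+-P^0_-QP^0_-\big)+2\pi\alpha\|\rho_Q-\nu\|_{-1}^2
\end{equation}
has a minimizer on the convex set of Hilbert-Schmidt operators $-P^0_-\le Q\le P^0_+$ with $P^0_\pm QP^0_\pm$ trace-class. Minimizers solve \eqref{scf}, and all the solutions in this set have the same density $\rho_Q\in X$.

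The physical coupling constant, which we denote by $a$, and the physical density are defined by
$$a=\alpha_{\rm ph}=Z_3\alpha,\qquad Z_3=\frac1{1+\alpha B_\Lambda}=1-aB_\Lambda,\qquad a\rhoph=\alpha(\nu-\rho_Q),$$
where
$$B_\Lambda=\frac1\pi\int_0^{\Lambda/E(\Lambda)}\frac{y^2-y^4/3}{1-y^2}\,dy=b\log(2\Lambda)-\frac5{9\pi}+O(\Lambda^{-2}),\qquad b:=\frac2{3\pi}.$$
Hence $\Lambda$ is of order $e^{(1-Z_3)/(ba)}$, and $Z_3=0$ is the Landau pole. The renormalized series is $\sum_na^n\nu_n$. Its coefficients, recalled in Section \ref{sec:seq}, depend only on $\nu$. We set
$$\cR_N=\rhoph-\sum_{n=0}^Na^n\nu_n .$$
Gravejat, Lewin and S\'er\'e \cite[Theorem 3]{GLS} proved that if
\begin{equation}\label{logN}
\nu\in X,\qquad\int_{\R^3}\log(1+|k|)^{2N+2}|\widehat\nu(k)|^2dk<\infty,
\end{equation}
then $\|\cR_N\|\le C(N,\epsilon,\nu)a^{N+1}$ for $\epsilon\le Z_3\le1-\epsilon$ and $a\le a(N,\epsilon,\nu)$. This theorem is reviewed in \cite{Lewin,GHLS}, and we know of no later improvement. Our main result is the following.

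\begin{thm}[The remainder for all orders and all cut-offs]\label{thm:main}
Let $\nu$ satisfy \eqref{logN} with $N=0$. There is $a_0>0$, depending only on $\nu$, such that the following holds for all $\alpha>0$ and $\Lambda\ge1$ with $a\le a_0$.

\smallskip\noindent
{\rm(i)} If \eqref{logN} holds for some $N\ge0$, then
$$\|\cR_N\|\le C(N,\nu)\,\frac{a^{N+1}}{Z_3(1-Z_3)^N}.$$
{\rm(ii)} If $\nu\in H^s\cap\cC$ for some $s>0$, then for every $N\ge0$
\begin{equation}\label{main}
\boxed{\|\cR_N\|\le C(s,\nu)\left((N+1)!\Big(\frac{2a}{3\pi s}\Big)^{N+1}+\frac a\Lambda+\frac{1-Z_3}{Z_3\,\Lambda^s}\right).}
\end{equation}
In {\rm(ii)}, $a_0$ and $C(s,\nu)$ can be chosen uniformly on bounded subsets of $X^s$.
\end{thm}

Part (i) contains the theorem of \cite{GLS}, with a threshold $a_0$ independent of $N$ and $Z_3$. By (ii), the expansion remains valid to all orders for $e^{-c/a}\le Z_3\le1-\epsilon$, with any $c<3\pi s/2$. The bare coupling constant may thus be exponentially large. We can also optimize over $N$.

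\begin{corollary}[The first term beyond all orders]\label{cor}
Let $\nu\in H^s\cap\cC$ with $s>0$, let $a\le a_0$ and $N=\lfloor3\pi s/(2a)\rfloor$. Then
$$\|\cR_N\|\le C(s,\nu)\left(\frac a\Lambda+\frac{1-Z_3}{Z_3\,\Lambda^s}\right).$$
If $s>1$ and $a\to0$ with $Z_3\in(0,1)$ fixed, then, in $L^2\cap\cC$,
\begin{equation}\label{beyond}
\cR_N=\frac a{8\pi\Lambda}\big(\sqrt{-\Delta}\,\nu+o(1)\big),\qquad\Lambda\sim\frac{e^{5/6}}2\,e^{3\pi(1-Z_3)/(2a)}.
\end{equation}
\end{corollary}

Formula \eqref{beyond} gives the leading dependence of $\rhoph$ on $Z_3$, which no finite order of the expansion detects.

\begin{remark}[Optimality of the three rates in \eqref{main}]
Suppose that \eqref{main} holds with $s'$ instead of $s$ in its first term. Dividing by $a^{N+1}$ and letting $a\to0$ at fixed $Z_3$ gives $\|\nu_n\|\le Cn!(b/s')^n$. By Theorem \ref{thm:div} below, $\nu$ then belongs to $H^t$ for all $t<s'$. The second term is optimal by \eqref{beyond}. Finally, $\widehat{\rho_Q}$ vanishes for $|k|>2\Lambda$, so that $\widehat{\cR_0}=Z_3^{-1}(1-Z_3)\widehat\nu$ there. The third term is therefore attained, up to a constant, on the unit ball of $X^s$. For the same reason, $\rhoph$ is unbounded as $Z_3\to0$ at fixed $a$ whenever $\widehat\nu$ has unbounded support.
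\end{remark}

The convergence and the Borel summability of the series were left open in \cite{GLS}, where divergence was expected on the basis of Dyson's argument \cite{Dyson}. Theorem \ref{thm:div} below confirms this expectation for every $\nu$ which is not real analytic. Theorem \ref{thm:conv} shows that it fails for a dense set of $\nu$.

The proof of Theorem \ref{thm:main} does not estimate the $\nu_n$ by induction. We truncate the Uehling multiplier at a height $L$, which produces a solution holomorphic in the disc $|a|<1/(L+1)$, and we sum the increments in $L$. Since the nonlinear terms gain one derivative, the main error comes from an explicit Fourier multiplier. Near the Landau pole the equation is no longer perturbative, and there we use the convexity of \eqref{energy}.

Section \ref{sec:seq} defines the $\nu_n$ and states our results on the series. Section \ref{sec:prelim} collects preliminary estimates, two of which are proved in the appendices. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:div} and \ref{sec:conv}.

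\section{The sequence $\{\nu_n\}$}\label{sec:seq}

\subsection{Definition of $\{\nu_n\}$}
We identify a function of $k$ with the corresponding Fourier multiplier, and write $V_\mu=\mu*|x|^{-1}$. For odd $j\ge3$ let
$$F_{j,\Lambda}(\mu_1,\dots,\mu_j)=\rho\bigg[\frac1{2\pi}\int_\R\frac1{D^0+i\eta}\prod_{l=1}^j\Big(\Pi_\Lambda V_{\mu_l}\Pi_\Lambda\frac1{D^0+i\eta}\Big)d\eta\bigg],$$
and $F_\Lambda(\mu)=\sum_jF_{j,\Lambda}(\mu,\dots,\mu)$. Sums over $j$ always run over the odd integers $j\ge3$. For $\Lambda=\infty$ we remove $\Pi_\Lambda$ and write $F_j$ and $F$.

Let $\mu$ be real and small in $X$, so that $\|V_\mu\|_{L^\infty}\le C\|\mu\|\le1/2$, and let
$$Q[\mu]=\chi_{(-\infty,0)}\big(\Pi_\Lambda(D^0-V_\mu)\Pi_\Lambda\big)-P^0_-.$$
The resolvent expansion, whose even terms have no density by Furry's theorem, gives
\begin{equation}\label{response}
\rho_{Q[\mu]}=(B_\Lambda-U_\Lambda)\mu-F_\Lambda(\mu),
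\end{equation}
see \cite{HLSa} and \cite[Section 2.1]{GLS}. Here $U_\Lambda(k)=B_\Lambda$ for $|k|>2\Lambda$ (unlike in \cite{GLS}, we keep these modes in the equation). For $r=|k|\le2\Lambda$ and $y_r=(E(\Lambda)-E(\Lambda-r))/r$,
\begin{equation}\label{UL}
B_\Lambda-U_\Lambda(k)=\frac1\pi\int_0^{y_r}\frac{(y^2-y^4/3)\,dy}{(1-y^2)(1+r^2(1-y^2)/4)}+\frac r{2\pi}\int_0^{y_r}\frac{y-y^3/3}{E(\Lambda)-ry/2}\,dy.
\end{equation}
As $\Lambda\to\infty$, $U_\Lambda$ tends to the Uehling multiplier
$$U(k)=\frac{|k|^2}{4\pi}\int_0^1\frac{y^2-y^4/3}{1+|k|^2(1-y^2)/4}\,dy.$$

Put $z=1/a=1/\alpha+B_\Lambda$. If $\mu=a\rhoph$ is small, then \eqref{scf} reads $(z-U_\Lambda)\mu=\nu+F_\Lambda(\mu)$. The $\nu_n$ are defined by requiring that $\mu=\sum_n\nu_nz^{-n-1}$ be a formal solution of
\begin{equation}\label{limit}
(z-U)\mu=\nu+F(\mu).
\end{equation}
This gives the recursion of \cite{GLS}: $\nu_0=\nu$ and
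\begin{equation}\label{rec}
\nu_n=U\nu_{n-1}+f_n,\qquad f_n=\sum_j\ \sum_{n_1+\dots+n_j=n-j}F_j(\nu_{n_1},\dots,\nu_{n_j}).
\end{equation}

\subsection{Divergence and convergence of the series}
We call the series \emph{convergent} if $\sum a^n\nu_n$ has a positive radius of convergence in $X$. Its Borel transform is
$$\cB(t)=\sum_{n\ge0}\frac{t^n}{n!}\,\nu_n.$$
We call the series \emph{Borel summable} if $\cB$ converges in $X$ near $0$, extends holomorphically to a neighborhood of $[0,\infty)$, and satisfies $\int_0^\infty e^{-rt}\|\cB(t)\|\,dt<\infty$ for some $r$. The bound of \cite[Theorem 4]{GLS} on $\nu_n$ contains a factor $(K\log n)^{n^2/2}$, which is too large to define $\cB$.

\begin{thm}[Divergence]\label{thm:div}
Assume \eqref{logN} for all $N$, and let $s_*=\sup\{s:\nu\in H^s\}\in[0,\infty]$.

\smallskip\noindent
{\rm(i)} If $\nu\in X^s$ with $s\ge0$, then for all $n$
\begin{equation}\label{gevrey}
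\|\nu_n-U^n\nu\|\le C(s,\nu)\,n!\Big(\frac b{s+1}\Big)^n.
\end{equation}
The radius of convergence of $\cB$ is exactly $t_*=3\pi s_*/2$. If $0<s_*<\infty$, then $t_*$ is a singular point of $\cB$.

\smallskip\noindent
{\rm(ii)} The series is Borel summable if and only if it is convergent. In that case $e^{\varepsilon|k|}\widehat\nu\in L^2$ for some $\varepsilon>0$, so $\nu$ is real analytic. In particular, the series is neither convergent nor Borel summable if $\nu\neq0$ has compact support.

\smallskip\noindent
{\rm(iii)} If $\widehat\nu$ has unbounded support, the set of $\lambda\in\R$ for which the series of $\lambda\nu$ is convergent has zero logarithmic capacity, hence zero measure.
\end{thm}

For a uniformly charged ball, $s_*=1/2$ and $t_*=3\pi/4$. For a Gaussian nucleus, the series diverges for almost every value of the charge. The factorial growth comes from the powers of the logarithmic multiplier $U$, as for the renormalons of Lautrup and 't~Hooft \cite{Lautrup,tHooft}. Estimate \eqref{gevrey} shows that the other diagrams cannot cancel it. Factorial upper bounds for the $\phi^4_4$ theory are due to de Calan and Rivasseau \cite{dCR}.

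One cannot extend Theorem \ref{thm:div} to all $\nu\ne0$.

\begin{thm}[Convergence for a dense set of densities]\label{thm:conv}
Let $\nu$ be real and belong to $X^s$ for all $s$. For every large $R$ there is a real $\nu^R\in X$ whose series converges for $|a|<1/(R+2)$, and $\|\nu^R-\nu\|=O(e^{-pR})$ for every $p>0$ as $R\to\infty$. In particular, the densities with a convergent series are dense among the real elements of $L^2\cap\cC$.
\end{thm}

\begin{remark}
We do not know whether $\nu^R$ can be chosen nonnegative, nor whether the series can converge when $\widehat\nu\neq0$ has compact support. As in \cite{GLS}, we do not treat systems with real electrons.
\end{remark}

\section{Some preliminary results}\label{sec:prelim}

From now on the spaces $X^s$ are complex. Constants never depend on $\alpha$ or $\Lambda$, and they depend on $N$ only when this is indicated.

\subsection{The Uehling multiplier}
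By \cite[Section 2.1, Lemmas A.1 and B.1]{GLS}, $U$ is nonnegative and nondecreasing in $|k|$, one has $0\le U_\Lambda\le B_\Lambda$, and $|U_\Lambda-U|\le C|k|/\Lambda$ for $|k|\le2\Lambda$. The explicit formulas give
\begin{equation}\label{Ulog}
|U-b\log E|\le C,\qquad|B_\Lambda-b\log\Lambda|\le C,\qquad B_\Lambda\ge B_1>0.
\end{equation}
Thus \eqref{logN} means $(1+U)^{N+1}\nu\in X$, and $U$ is bounded from $X$ to $\cC$. It also follows that, for all $k$,
\begin{equation}\label{Udiff}
|U_\Lambda-U|\le CE/\Lambda,\qquad U_\Lambda\le U+C_0,
\end{equation}
with a universal $C_0\ge1$. For $L>0$ and $z=1/a\ge2$ we introduce the truncations
$$W_L=\min(U,L),\qquad W_*=\min(U_\Lambda,z-1).$$
If $U_\Lambda>z-1$, then $U\ge B_\Lambda-C$, and so $E\ge c\Lambda$ for a universal $c>0$. Hence
\begin{equation}\label{Wstar}
0\le U_\Lambda-W_*\le(1-1/\alpha)_+\1_{\{E\ge c\Lambda\}}.
\end{equation}
The linear part of the remainder will be given by the multiplier
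$$m_N=\frac1{1-aW_*}-\sum_{n=0}^N(aU)^n.$$
We often use the identity $(1-Z_3)/Z_3=\alpha B_\Lambda$.

\begin{prop}\label{prop:lin}
Let $a\le1/2$. Then
\begin{equation}\label{lin1}
|m_N|\le C_N\frac{a^{N+1}}{Z_3(1-Z_3)^N}(1+U)^{N+1}.
\end{equation}
Moreover $m_N=m'+m''_N$ where, for every $s>0$,
\begin{align}
|m'|&\le C_s\big(a/\Lambda+\alpha B_\Lambda\Lambda^{-s}\big)E^s,\label{lin2}\\
|m''_N|&\le C_s\big((N+1)!(ba/s)^{N+1}+\alpha B_\Lambda\Lambda^{-s}\big)E^s,\label{lin3}
\end{align}
and $\Lambda m'(k)/a\to|k|/(8\pi)$ pointwise as $a\to0$ with $Z_3$ fixed.
\end{prop}

The proof is given in Appendix \ref{app:lin}.

\subsection{The nonlinear terms}
Multilinear estimates on $F_{j,\Lambda}$ go back to \cite{HLSa,GLS}. We need the following version, proved in Appendix \ref{app:F}.

\begin{prop}\label{prop:F}
There is a universal $C$ such that, for odd $j\ge3$, $1\le\Lambda\le\infty$, $1\le i\le j$ and $t\ge0$,
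\begin{align}
\|F_{j,\Lambda}(\mu_1,\dots,\mu_j)\|&\le C^j\|\mu_i\|_{-1}\prod_{l\ne i}\|\mu_l\|,\label{F1}\\
\|F_{j,\Lambda}(\mu,\dots,\mu)\|_t&\le C^jj^{t+1}\|\mu\|_{t-1}\|\mu\|^{j-1},\label{F2}\\
\|wF_{j,\Lambda}(\mu_1,\dots,\mu_j)\|&\le C^j\prod_l\|w\mu_l\|,\label{F3}\\
\|(F_{j,\Lambda}-F_j)(\mu,\dots,\mu)\|&\le C^j\Lambda^{-1}\|\mu\|^j.\label{F4}
\end{align}
Here $w\ge1$ is any multiplier with $w(k+k')\le w(k)w(k')$. If $\mu$ is real and small in $X$, then $F_\Lambda(\mu)$ is real and the differential $F'(\mu)$ is self-adjoint on $\cC$.
\end{prop}

Summing over $j$, we find a universal $\delta_0>0$ such that $F_\Lambda$ is holomorphic on the ball $\|\mu\|<2\delta_0$ and, for $\|\mu\|,\|\mu'\|\le\delta\le\delta_0$,
\begin{equation}\label{Fsum}
\begin{gathered}
\|F_\Lambda(\mu)-F_\Lambda(\mu')\|\le C\delta^2\|\mu-\mu'\|_{-1}\le\tfrac12\|\mu-\mu'\|_{-1},\\
\|F_\Lambda(\mu)\|_t\le C_t\delta^2\|\mu\|_{t-1},\qquad\|F_\Lambda(\mu)-F(\mu)\|\le C\delta^3/\Lambda.
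\end{gathered}
\end{equation}
We also take $\delta_0$ small enough for \eqref{response} to hold.

\subsection{The truncated equation}

\begin{lemma}\label{lem:fix}
Let $\nu\in X^s$ be real, with $s\ge0$ and $(1+U)\nu\in X$. There is $z_0\ge2$, depending only on a bound for $\|(1+U)\nu\|$, with the following property. Let $1\le\Lambda\le\infty$, let $W$ be a radial multiplier with $0\le W\le U+C_0$, and let $z\in\C$ satisfy $|z|\ge z_0$ and $|z-W|\ge1$ everywhere. Then
$$(z-W)\mu=\nu+F_\Lambda(\mu)$$
has a unique solution with $\|\mu\|\le\delta_0$. It is holomorphic in $z$ in the interior of this region, and real for real $z$. Its nonlinear part $h=\mu-(z-W)^{-1}\nu$ satisfies
\begin{equation}\label{apriori}
|z|\,\|\mu\|+\|\mu\|_s+|z|^3\|h\|_1+|z|^2\|h\|_{s+1}\le C.
\end{equation}
If $\mu',h'$ correspond to the same $z$, to another such multiplier $W'$ and to an infinite cut-off, then
\begin{equation}\label{compare}
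\|h-h'\|\le\|(W-W')h'\|+C|z|^{-2}\|(W-W')\mu'\|_{-1}+C|z|^{-3}\Lambda^{-1}.
\end{equation}
The constants depend only on $s$ and on bounds for $\|\nu\|_s$ and $\|(1+U)\nu\|$.
\end{lemma}

\begin{proof}
Since $|z|/|z-W|\le1+W$, we have $\|(z-W)^{-1}\nu\|\le C/|z|\le\delta_0/2$ for $z_0$ large. By \eqref{Fsum}, the map $\mu\mapsto(z-W)^{-1}(\nu+F_\Lambda(\mu))$ is a $\frac12$-contraction of the ball $\|\mu\|\le\delta_0$. This gives existence, uniqueness, holomorphy, reality and $\|\mu\|\le C/|z|$.

Next, $h=(z-W)^{-1}F_\Lambda(\mu)$, so $\|h\|_t\le C_t|z|^{-2}\|\mu\|_{t-1}$ for $t\ge0$. Together with $\|\mu\|_t\le\|\nu\|_t+\|h\|_t$, this yields \eqref{apriori} in finitely many steps.

Finally, with $g=F_\Lambda(\mu)-F(\mu')$,
$$(z-W)(\mu-\mu')=(W-W')\mu'+g,\qquad(z-W)(h-h')=(W-W')h'+g.$$
The first identity and \eqref{Fsum} give $\|\mu-\mu'\|_{-1}\le2\|(W-W')\mu'\|_{-1}+C|z|^{-3}\Lambda^{-1}$. As $\|g\|\le C|z|^{-2}\|\mu-\mu'\|_{-1}+C|z|^{-3}\Lambda^{-1}$, the second identity gives \eqref{compare}.
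\end{proof}

We denote by $\mu^L(z)$ and $h^L(z)$ the functions obtained for $W=W_L$ and $\Lambda=\infty$. For $L\ge z_0$ they are defined on $|z|\ge L+1$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We take $a_0=1/(z_0+2)$ and reduce the problem to Proposition \ref{prop:lin}.

\begin{prop}\label{prop:red}
Let $\nu\in X^s$, $s\ge0$, satisfy \eqref{logN}, and let $\sigma=(s+1)/b$. Then \eqref{gevrey} holds for $n\le N$ and, for $a\le a_0$,
$$\|\cR_N-m_N\nu\|\le C\Big((N+1)!\Big(\frac a\sigma\Big)^{N+1}+\frac{a^2}\Lambda+\alpha B_\Lambda\big(\|\1_{\{E\ge c\Lambda\}}\nu\|+\Lambda^{-s-1}\big)\Big).$$
The constants depend only on $s$ and on bounds for $\|\nu\|_s$ and $\|(1+U)\nu\|$.
\end{prop}

\begin{proof}
Let $z=1/a$. We choose $L_1\in[z_0,z_0+1)$ such that $z-L_1$ is an integer, and let $L$ run over $L_1,L_1+1,\dots$

\medskip\noindent\textbf{Step 1. The coefficients.}
The function $\omega^L(\zeta)=\zeta^{-1}h^L(1/\zeta)$ is $O(|\zeta|)$ by \eqref{apriori}, hence holomorphic for $|\zeta|<1/(L+1)$. Put $\Delta_{L_1}=\omega^{L_1}$ and $\Delta_L=\omega^L-\omega^{L-1}$ for $L>L_1$. By \eqref{Ulog},
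$$0\le W_L-W_{L-1}\le\1_{\{U>L-1\}}\le Ce^{-\sigma L}E^{s+1}.$$
Therefore \eqref{apriori} and \eqref{compare} give $\|\Delta_L(\zeta)\|\le C|\zeta|e^{-\sigma L}$ for $|\zeta|\le1/(L+1)$. By Cauchy's inequalities, the Taylor coefficients of $\Delta_L$ satisfy
\begin{equation}\label{cauchy}
\|\Delta_{L,n}\|\le Ce^{-\sigma L}(L+1)^{n-1}.
\end{equation}
Note also that
\begin{equation}\label{gamma}
\sum_Le^{-\sigma L}(L+2)^n\le e^{3\sigma}\int_0^\infty e^{-\sigma y}y^n\,dy=C\,n!\,\sigma^{-n}.
\end{equation}

The Taylor coefficients of $\zeta^{-1}\mu^L(1/\zeta)$ are $W_L^n\nu+\sum_{L'\le L}\Delta_{L',n}$. They satisfy \eqref{rec} with $W_L$ in place of $U$, and for $n\le N$ they converge in $X$ as $L\to\infty$. Since $W_L\to U$ as operators from $X$ to $\cC$, the limits satisfy \eqref{rec}. Hence
$$\nu_n=U^n\nu+\sum_L\Delta_{L,n}\qquad(n\le N),$$
and \eqref{gevrey} follows from \eqref{cauchy} and \eqref{gamma}.

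\medskip\noindent\textbf{Step 2. The remainder without cut-off.}
We claim that
\begin{equation}\label{step2}
\Big\|\omega^{z-1}(a)-\sum_{n=0}^Na^n(\nu_n-U^n\nu)\Big\|\le C(N+1)!\,(a/\sigma)^{N+1}.
\end{equation}
The vector on the left is the sum over $L$ of
$$\1_{\{L\le z-1\}}\Delta_L(a)-\sum_{n=0}^Na^n\Delta_{L,n}.$$
By \eqref{gamma}, it suffices to bound this term by $Ce^{-\sigma L}q^{N+1}$, where $q=a(L+2)$. If $L\le z-2$, the term equals $\sum_{n>N}a^n\Delta_{L,n}$, and we use \eqref{cauchy} with $1-a(L+1)\ge1/(L+2)$. If $L\ge z-1$, then $q\ge1+1/(L+1)$, so that $\sum_{n\le N}q^n\le(L+1)q^{N+1}$. We conclude by \eqref{cauchy} and, when $L=z-1$, by $\|\Delta_L(a)\|\le Ce^{-\sigma L}$.

\medskip\noindent\textbf{Step 3. Restoring the cut-off.}
Let $\tilde\mu$ and $\tilde h$ be given by Lemma \ref{lem:fix} for $W=W_*$ and the cut-off $\Lambda$. We have $|W_*-W_{z-1}|\le|U_\Lambda-U|\le CE/\Lambda$. Thus \eqref{apriori} and \eqref{compare} give $\|\tilde h-h^{z-1}(z)\|\le Ca^3/\Lambda$, that is,
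\begin{equation}\label{step3}
\big\|a^{-1}\tilde\mu-(1-aW_*)^{-1}\nu-\omega^{z-1}(a)\big\|\le Ca^2/\Lambda.
\end{equation}

\medskip\noindent\textbf{Step 4. Comparison with the true vacuum.}
We first check that $\tilde Q=Q[\tilde\mu]$ is admissible in \eqref{energy}. The blocks $P^0_\pm V_{\tilde\mu}P^0_\mp$ are Hilbert-Schmidt, because their kernels are bounded by $C|p-q|\,|\widehat{V_{\tilde\mu}}(p-q)|$ on $|p|,|q|\le\Lambda$. If we remove these blocks from $\Pi_\Lambda(D^0-V_{\tilde\mu})\Pi_\Lambda$, the negative spectral projector becomes $P^0_-$, since $\|V_{\tilde\mu}\|_{L^\infty}\le1/2$. The resolvent formula then shows that $\tilde Q$ is Hilbert-Schmidt. Its diagonal blocks are trace-class, because $\tilde Q^2=P^0_+\tilde QP^0_+-P^0_-\tilde QP^0_-$.

By \eqref{response}, $\tilde Q$ solves \eqref{scf} for the external density
$$\tilde\nu:=\tilde\mu/\alpha+\rho_{\tilde Q}=(z-U_\Lambda)\tilde\mu-F_\Lambda(\tilde\mu)=\nu-(U_\Lambda-W_*)\tilde\mu.$$
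So $\rho_Q$ and $\rho_{\tilde Q}$ are the densities of minimizers of \eqref{energy} for $\nu$ and $\tilde\nu$. Let $\mu=a\rhoph$. As for any proximal map \cite{Moreau}, we test the first order condition of each minimizer against the other and add the two inequalities. The linear terms cancel, and we obtain $\langle\mu-\tilde\mu,\rho_Q-\rho_{\tilde Q}\rangle_\cC\ge0$. Since
$$\alpha(\nu-\tilde\nu)=\mu-\tilde\mu+\alpha(\rho_Q-\rho_{\tilde Q}),$$
it follows that $\|\mu-\tilde\mu\|_{-1}\le\alpha\|\nu-\tilde\nu\|_{-1}$. Moreover $\mu-\tilde\mu$ and $\alpha(\nu-\tilde\nu)$ have the same Fourier transform for $|k|>2\Lambda$. By \eqref{Wstar}, the Fourier transform of $\nu-\tilde\nu$ is supported in $\{E\ge c\Lambda\}$. Hence
$$\|\mu-\tilde\mu\|\le\alpha E(2\Lambda)\|\nu-\tilde\nu\|_{-1}+\alpha\|\nu-\tilde\nu\|\le C\alpha\|\nu-\tilde\nu\|.$$
If $\alpha\le1$, then $\tilde\nu=\nu$. If $\alpha>1$, then $Z_3<a\le1/2$, so $\alpha/a=1/Z_3\le2\alpha B_\Lambda$. In both cases, \eqref{Wstar} and $\|\tilde h\|_{s+1}\le C$ give
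\begin{equation}\label{step4}
\|\rhoph-a^{-1}\tilde\mu\|\le C\alpha B_\Lambda\big(\|\1_{\{E\ge c\Lambda\}}\nu\|+\Lambda^{-s-1}\big).
\end{equation}
Adding \eqref{step2}, \eqref{step3} and \eqref{step4} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (ii) follows from Proposition \ref{prop:red}, \eqref{lin2} and \eqref{lin3}. For (i) we use \eqref{lin1} and Proposition \ref{prop:red} with $s=0$. On $\{E\ge c\Lambda\}$ we have $B_\Lambda\le C(1+U)$. The last two terms in Proposition \ref{prop:red} are therefore bounded by a constant $C(N,\nu)$ times
$$\alpha B_\Lambda^{-N}=a^{N+1}Z_3^{-1}(1-Z_3)^{-N}.$$
This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Stirling's formula, $(N+1)!(ba/s)^{N+1}\le C\sqrt z\,e^{-sz/b}$. Since $z=B_\Lambda+1/\alpha$,
$$ze^{-sz/b}\le CB_\Lambda\Lambda^{-s}(1+1/\alpha)e^{-s/(b\alpha)}\le C\alpha B_\Lambda\Lambda^{-s},$$
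which proves the first claim. If $s>1$ and $Z_3$ is fixed, then $\alpha B_\Lambda\Lambda^{-s}=o(a/\Lambda)$. Hence $\cR_N=m'\nu+o(a/\Lambda)$ by Proposition \ref{prop:red} and \eqref{lin3}. By \eqref{lin2}, $\Lambda|m'|/a\le CE^s$, and \eqref{beyond} follows by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:div}}\label{sec:div}

\noindent\textbf{Step 1. Proof of (i).}
We have already proved \eqref{gevrey}. It shows that $\cB$ differs from $\cB_0(t)=\sum t^nU^n\nu/n!$ by a series of radius at least $(s_*+1)/b$. For $t>0$, \eqref{Ulog} shows that $e^{tU}\nu\in X$ if and only if $\nu\in X^{bt}$. Hence $\cB_0$ has radius $t_*=s_*/b$, and so does $\cB$. The scalar series
$$\langle\cB_0(\bar t),\cB_0(t)\rangle_X=\sum_n\frac{(2t)^n}{n!}\langle\nu,U^n\nu\rangle_X$$
has nonnegative coefficients and the same radius. If $0<t_*<\infty$, it is singular at $t_*$ by Pringsheim's theorem. Then $\cB_0$ and $\cB$ are singular there too.

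\medskip\noindent\textbf{Step 2. Borel summability is equivalent to convergence.}
A convergent series is clearly Borel summable. Conversely, assume Borel summability. Near $t=0$, \eqref{rec} is equivalent to the following identity in $\cC$:
$$\cB'(t)=U\cB(t)+\sum_j\int_{\substack{t_1+\dots+t_j=t\\ t_l\ge0}}F_j\big(\cB(t_1),\dots,\cB(t_j)\big)\,dt_1\cdots dt_{j-1}.$$
After the substitution $t_l=t\tau_l$, both sides are holomorphic on a thin convex neighborhood of any interval $[0,T]$. The sum converges there because the simplex has volume $1/(j-1)!$. The identity thus holds for all $t\ge0$.

Choose $r$ such that $\int_0^\infty e^{-rt}\|\cB(t)\|\,dt\le\delta_0$. Taking Laplace transforms, we see that $\mu(z)=\int_0^\infty e^{-zt}\cB(t)\,dt$ solves \eqref{limit} for ${\rm Re}\,z>r$, with $\|\mu\|\le\delta_0$. Lemma \ref{lem:fix} with $W=U$ provides a holomorphic solution for ${\rm dist}(z,\R_+)>1$ and $|z|>z_0$. By uniqueness the two solutions agree where both are defined. Together they form a bounded holomorphic function outside a disc, which vanishes at infinity by \eqref{apriori}. Its Laurent coefficients satisfy \eqref{rec}, so the series is convergent.

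\medskip\noindent\textbf{Step 3. Convergence implies analyticity.}
Here we only use that the $\nu_n\in X$ satisfy \eqref{rec} and grow at most geometrically. Take $r\ge1$ so large that $y_0=\sum_nr^{-n-1}\|\nu_n\|$ is small. Choose $\varepsilon>0$ such that $e^{\varepsilon|k|}\le2$ on the bounded set $\{U\le2r\}$. For $\tau\ge0$, the weight $w=\exp\min(\varepsilon|k|,\tau)$ is bounded and submultiplicative. The function
$$y(\tau)=\sum_{n\ge0}r^{-n-1}\|w\nu_n\|$$
is finite and continuous, and $y(0)=y_0$. On $\{U>2r\}$ we read the recursion backwards, as $\nu_n=U^{-1}(\nu_{n+1}-f_{n+1})$. This gives
$$\|w\nu_n\|\le2\|\nu_n\|+\frac1{2r}\big(\|w\nu_{n+1}\|+\|wf_{n+1}\|\big).$$
By \eqref{F3}, $\sum_nr^{-n}\|wf_n\|\le\sum_j(Cy)^j$. Summing over $n$, we obtain
$$y\le4y_0+\sum_{j}(Cy)^j.$$
For small $y_0>0$ this excludes the value $y=5y_0$. By continuity $y(\tau)\le5y_0$ for all $\tau$. Letting $\tau\to\infty$ in the term $n=0$ gives $\|e^{\varepsilon|k|}\nu\|\le5ry_0$, which completes the proof of (ii).

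\medskip\noindent\textbf{Step 4. Proof of (iii).}
We use the method of Ilyashenko and P\'erez-Marco, see \cite{PM}. By \eqref{rec}, the $n$th coefficient $p_n(\lambda)$ of the series of $\lambda\nu$ is a polynomial in $\lambda$ of degree at most $n+1$, and $p_n'(0)=U^n\nu$. The set in (iii) is the union over $m\in\N$ of the compact sets
$$S_m=\{\lambda\in[-m,m]:\|p_n(\lambda)\|\le m^{n+1}\text{ for all }n\}.$$
Suppose that some $S_m$ has positive capacity. Bernstein's lemma \cite[Theorem 5.5.7]{Ransford} provides $C$ such that $\sup_{|\lambda|\le1}|p|\le C^{\deg p}\sup_{S_m}|p|$ for all complex polynomials $p$. By duality and Cauchy's inequality, $\|U^n\nu\|\le(Cm)^{n+1}$ for all $n$. Then $\widehat\nu$ is supported in the bounded set $\{U\le Cm\}$, a contradiction.\qed

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

We look for a solution of \eqref{limit} which is holomorphic at $z=\infty$. The obstruction is the pole of $(z-U(k))^{-1}$ at large $k$, and we cancel it by adjusting $\nu$. The resulting division loses a derivative in $z$. We therefore use Newton's method on shrinking domains, as in Kolmogorov's scheme \cite{Kolmogorov}.

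The next lemma solves the linearized problem. It is inspired by the factorization theory of self-adjoint operator functions of Virozub and Matsaev \cite{VM}. Let $Y_r$ be the Banach space of holomorphic functions $f:\{|z|>r\}\to X$ which vanish at infinity and satisfy $\|f\|_{Y_r}:=\sup\|f'\|<\infty$. They extend to Lipschitz functions on $|z|\ge r$.

\begin{lemma}\label{lem:div}
There are universal constants $\kappa,C>0$ with the following property. Let $r\ge1$, and let $K(z):\cC\to X$ be bounded operators, holomorphic near $\{|z|\ge r\}$, with
$$\|K\|+\|K'\|+r\|K''\|\le\kappa\qquad\text{for }|z|\ge r.$$
Assume that $K(r)$ is self-adjoint on $\cC$. Then for every $g\in Y_r$ there are $v\in X$ and a holomorphic function $u:\{|z|>r\}\to X$ such that
$$(z-U-K(z))u(z)=g(z)+v,\qquad\|v\|+(|z|-r)\|u(z)\|\le Ce^{Cr}\|g\|_{Y_r}.$$
If $K(z)$ and $g(z)$ are real for real $z$, then so are $v$ and $u(z)$.
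\end{lemma}

\begin{proof}
Consider $A(z)=z-U-K(z)$ as an operator on $\cC$, where $U$ is self-adjoint and nonnegative. Let $|\xi|=r$, $\xi\ne r$, and let $\phi$ be a unit vector in the domain of $U$. If ${\rm Re}\,\xi\ge0$, then
$$|{\rm Im}\langle\phi,A(\xi)\phi\rangle_\cC|\ge|{\rm Im}\,\xi|-\|K(\xi)-K(r)\|\ge\big(2^{-1/2}-\pi\kappa/2\big)|\xi-r|.$$
If ${\rm Re}\,\xi\le0$, then $|\langle\phi,A(\xi)\phi\rangle_\cC|\ge r-\kappa$. The same bounds hold for the adjoint. So for small $\kappa$, $A(\xi)$ is invertible on $\cC$ and $\|A(\xi)^{-1}\|\le4/|\xi-r|$.

For $f\in Y_r$, the function
$$\phi_f(\xi)=A(\xi)^{-1}\big(f(\xi)-f(r)\big)$$
therefore satisfies $\|\phi_f\|_{-1}\le C\|f\|_{Y_r}$ on the circle. We also have $\|\phi_f\|\le Ce^{2r/b}\|f\|_{Y_r}$. Indeed, $E\le Ce^{2r/b}$ on $\{U\le2r\}$, while on $\{U>2r\}$ we use $(\xi-U)\phi_f=f(\xi)-f(r)+K(\xi)\phi_f$ and $|\xi-U|\ge r$. Set
$$u(z)=\frac1{2\pi i}\oint_{|\xi|=r}\frac{\phi_f(\xi)}{z-\xi}\,d\xi,\qquad v=\frac1{2\pi i}\oint_{|\xi|=r}\phi_f(\xi)\,d\xi.$$
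Writing $A(z)=A(\xi)+(z-\xi)-(K(z)-K(\xi))$ and using Cauchy's formula, we find $Au=f+v-Tf$, where
$$Tf(z)=\frac1{2\pi i}\oint_{|\xi|=r}\frac{K(z)-K(\xi)}{z-\xi}\,\phi_f(\xi)\,d\xi.$$
Any two points $z,\xi$ of $\{|z|\ge r\}$ are joined in this set by a path of length at most $\frac\pi2|z-\xi|$. By Taylor's formula, the $z$-derivative of the divided difference is thus bounded by $C\kappa/r$, as an operator from $\cC$ to $X$. Moreover $Tf$ vanishes at infinity, so $\|Tf\|_{Y_r}\le C\kappa\|f\|_{Y_r}$. For small $\kappa$ we take $f=(1-T)^{-1}g$. In the real case, every step commutes with the involution $f(z)\mapsto\overline{f(\bar z)}$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Let $r_n=R+2-2^{-n}$. We construct real densities $\nu^{(n)}\in X$ and functions $\mu_n$, with errors
$$g_n(z)=\nu^{(n)}+F(\mu_n(z))-(z-U)\mu_n(z),\qquad\epsilon_n=\sup_{|z|>r_n}\|g_n(z)\|.$$
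Both $\mu_n$ and $g_n$ will be holomorphic from $\{|z|>r_n\}$ to $X$, real for real $z$, and zero at infinity. We write $[u]_n=\sup_{|z|>r_n}(\|u\|+\|u'\|+\|u''\|)$.

We start with $\nu^{(0)}=\nu$ and $\mu_0=\mu^{R-1}$, which is defined for $|z|\ge R$. By \eqref{apriori} and Cauchy's inequalities, $[\mu_0]_0\le C_1/R$. We have $g_0=(U-W_{R-1})\mu_0$ and $U-W_{R-1}\le C_se^{-sR/b}E^s$ for all $s>0$. Hence, by \eqref{apriori},
\begin{equation}\label{eps0}
\epsilon_0\le C_se^{-sR/b}\qquad\text{for every }s>0.
\end{equation}
As a $\cC$-valued function, $g_0$ is holomorphic and vanishes at infinity. Being bounded in $X$, it has the same properties in $X$.

Assume that $[\mu_n]_n\le(C_1+1)/R$. By \eqref{F1}, $F'(\mu):\cC\to X$ is a convergent power series in $\mu$ starting at degree two. So $K(z)=F'(\mu_n(z))$ and its first two derivatives are $O(R^{-2})$, and $K(z)$ is self-adjoint for real $z$. For large $R$ we can apply Lemma \ref{lem:div} with $r=r_n+2^{-n-2}$ and $g=g_n$, for which $\|g_n\|_{Y_r}\le2^{n+2}\epsilon_n$. Since $r_{n+1}-r=2^{-n-2}$, Cauchy's inequalities show that the resulting $u_n,v_n$ satisfy
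$$\|v_n\|+[u_n]_{n+1}\le M\,16^n\epsilon_n,\qquad M=Ce^{CR},$$
with $C$ universal. Put $\mu_{n+1}=\mu_n+u_n$ and $\nu^{(n+1)}=\nu^{(n)}+v_n$. As long as $\|\mu_{n+1}\|\le\delta_0$, we have
$$g_{n+1}=F(\mu_n+u_n)-F(\mu_n)-F'(\mu_n)u_n,\qquad\epsilon_{n+1}\le C_2M^2\,256^n\epsilon_n^2.$$
By \eqref{eps0}, $C_2M^2\epsilon_0\le1/512$ and $2M\epsilon_0\le1/R$ for large $R$. By induction we then get
$$\epsilon_n\le512^{-n}\epsilon_0,\qquad\sum_{l\le n}\big(\|v_l\|+[u_l]_{l+1}\big)\le2M\epsilon_0\le1/R,$$
so the assumption on $[\mu_n]_n$ propagates.

Thus $\nu^{(n)}$ converges to a real $\nu^R$, and $\|\nu^R-\nu\|\le2M\epsilon_0=O(e^{-pR})$ for every $p$. The $\mu_n$ converge uniformly on $|z|>R+2$ to an $X$-valued holomorphic function $\mu$. It vanishes at infinity and solves $(z-U)\mu=\nu^R+F(\mu)$ in $\cC$. Its Laurent coefficients satisfy \eqref{rec} with $\nu_0=\nu^R$, so the series of $\nu^R$ converges for $|a|<1/(R+2)$. By Step 3 of Section \ref{sec:div}, $\nu^R$ satisfies \eqref{logN} for all $N$. The last assertion follows since $\bigcap_sX^s$ is dense in $X$.
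\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:lin}}\label{app:lin}

\noindent\textbf{Step 1. Proof of \eqref{lin1}.}
By \eqref{Udiff} and \eqref{Wstar}, $|W_*-U|\le C\min(E/\Lambda,1+U)$. Distinguishing $E\le\sqrt\Lambda$ from $E>\sqrt\Lambda$, we get $|W_*-U|\le C_p(1+U)^{p+1}B_\Lambda^{-p}$ for all $p\ge0$. We use this with $p=N+1-n$ in
$$m_N=\frac{(aW_*)^{N+1}}{1-aW_*}+\sum_{n=1}^Na^n(W_*^n-U^n).$$
The claim follows from $1-aW_*\ge Z_3$ and $a^nB_\Lambda^{n-N-1}\le a^{N+1}(1-Z_3)^{-N}$.

\medskip\noindent\textbf{Step 2. Proof of \eqref{lin2}.}
Let $\ell=\min(B_\Lambda,z-1)$ and
$$m'=\frac1{1-aW_*}-\frac1{1-aW_\ell}=\frac{z(W_*-W_\ell)}{(z-W_*)(z-W_\ell)}.$$
We have $B_\Lambda-1\le\ell\le B_\Lambda$, so $e^{\ell/b}$ is comparable to $\Lambda$. Moreover $\ell$ is bounded below, and $z-\ell=\max(1,1/\alpha)$. Hence
\begin{equation}\label{ell}
\frac z{(z-\ell)^2}\le\frac{1+\ell}{z-\ell}\le C\alpha B_\Lambda.
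\end{equation}
Put $y=\ell-W_\ell\in[0,\ell]$. Since $W_*=\min(U_\Lambda,\ell)$, \eqref{Ulog} and \eqref{Udiff} give
$$|W_*-W_\ell|\le C\min(1,E/\Lambda)\le Ce^{-y/b}.$$
In particular $z-W_*$ and $z-W_\ell$, both at least $1$, are comparable. Therefore
$$E^{-s}|m'|\le C\Lambda^{-s}\,\frac{z\,e^{(s-1)y/b}}{(z-\ell+y)^2}.$$
The right side is log-convex in $y$, so it is largest at $y=0$ or $y=\ell$. These two values are bounded by $C\alpha B_\Lambda\Lambda^{-s}$ and $Ca/\Lambda$, respectively.

\medskip\noindent\textbf{Step 3. Proof of \eqref{lin3}.}
Let $m''_N=m_N-m'$, and put $x=aU$, $x_0=a\ell$, $\theta=s/(ba)$ and $M=N+1$. Then $E^{-s}\le Ce^{-\theta x}$ and, by \eqref{ell},
$$H(x_0)\le C\alpha B_\Lambda\Lambda^{-s},\qquad\text{where }H(x)=\frac{xe^{-\theta x}}{1-x}.$$
Let $t_n=\sup_{x\ge0}x^ne^{-\theta x}=(n/e\theta)^n$. By Stirling's formula, $\sqrt{2\pi M}\,t_M\le M!\,\theta^{-M}$. It thus suffices to prove
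$$e^{-\theta x}|m''_N|\le C\big(H(x_0)+\sqrt M\,t_M\big).$$

For $x\le x_0$, the left side equals $x^Me^{-\theta x}/(1-x)$. At $x_0$ this is at most $H(x_0)$. At an interior maximum, the second derivative $(1-x)^{-2}-Mx^{-2}$ of its logarithm is nonpositive. Then $1/(1-x)\le1+\sqrt M$, and the value is at most $(1+\sqrt M)t_M$.

For $x>x_0$ we have $|m''_N|\le x_0/(1-x_0)+\sum_{n=1}^Nx^n$. The first term contributes at most $H(x_0)$. Next, for $\ell\le u\le z-1$,
$$\frac u{z-u}\le C\frac\ell{z-\ell}(1+u-\ell)^2,$$
which shows that $H\le CH(x_0)$ on $[x_0,1-a]$. This settles the case $x\le1-a$. For $x>1-a$, each term with $n\le\theta$ satisfies $x^ne^{-\theta x}\le e^{-\theta(1-a)}$, so these terms contribute at most $\theta e^{-\theta(1-a)}\le CH(1-a)$. For $\theta<n<M$,
$$\log\frac{t_M}{t_n}=\int_n^M\log\frac v\theta\,dv\ge\frac{(M-n)^2}{2M}.$$
The remaining terms thus contribute at most $t_M\sum_{l\ge1}e^{-l^2/(2M)}\le C\sqrt M\,t_M$.

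\medskip\noindent\textbf{Step 4. The pointwise limit.}
Fix $r=|k|>0$ and let $y_0=\Lambda/E(\Lambda)$. By \eqref{UL}, for large $\Lambda$,
\begin{multline*}
U_\Lambda(k)-U(k)=\frac1\pi\int_{y_r}^{y_0}\frac{(y^2-y^4/3)\,dy}{(1-y^2)(1+r^2(1-y^2)/4)}\\
-\frac r{2\pi}\int_0^{y_r}\frac{y-y^3/3}{E(\Lambda)-ry/2}\,dy-\frac{r^2}{4\pi}\int_{y_0}^1\frac{(y^2-y^4/3)\,dy}{1+r^2(1-y^2)/4}.
\end{multline*}
Up to factors $1+O(\Lambda^{-2})$, we have $1-y_0=1/(2\Lambda^2)$ and $1-y_r=1/(2\Lambda(\Lambda-r))$. Up to $O(\Lambda^{-2})$, the three terms are therefore $\frac1{3\pi}\log\frac\Lambda{\Lambda-r}$, $-\frac{5r}{24\pi\Lambda}$ and $0$. Hence $\Lambda(U_\Lambda-U)\to r/(8\pi)$. As $a\to0$ with $Z_3$ fixed, $\Lambda\to\infty$ and $m'(k)=a(U_\Lambda-U)(k)(1+o(1))$, which ends the proof.\qed

\section{Proof of Proposition \ref{prop:F}}\label{app:F}

Let $G(p)=(\boldsymbol\alpha\cdot p+\beta+i\eta)^{-1}$, whose norm is $g(p)=(E(p)^2+\eta^2)^{-1/2}$, and let
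$$\gamma(p_0,\dots,p_j)=\frac1{2\pi}\int_\R{\rm Tr}_{\C^4}\,G(p_0)\cdots G(p_j)\,d\eta.$$
With $p_l=p_0-k_1-\dots-k_l$, the Fourier transform of $F_{j,\Lambda}(\mu_1,\dots,\mu_j)$ at $k$ is
\begin{equation}\label{kernel}
(2\pi)^{-\frac{3(j+1)}2}\int_{k_1+\dots+k_j=k}\bigg(\int_{\max|p_l|\le\Lambda}\gamma\,dp_0\bigg)\prod_{l=1}^j\widehat{V_{\mu_l}}(k_l)\,dk_1\cdots dk_{j-1}.
\end{equation}

\medskip\noindent\textbf{Step 1. Bounds on the kernel.}
Put $I=\int|\gamma|\,dp_0$, and let $I_\Lambda$ be the same integral over $\{\max|p_l|>\Lambda\}$. Let $d=\max|p_i-p_l|\le\sum|k_l|$. We claim that
\begin{equation}\label{I}
\begin{aligned}
I&\le C,&I_\Lambda&\le Cj/\Lambda&&\text{for }j\ge5,\\
I&\le C\min(1,d),\quad&I_\Lambda&\le Cd/\Lambda&&\text{for }j=3.
\end{aligned}
\end{equation}
For $j\ge5$ this follows from H\"older's inequality, since $g\le1$, $g\in L^5(dp\,d\eta)$, and $g\le1/\Lambda$ for $|p|>\Lambda$.

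Let $j=3$. We have $\gamma(p,p,p,p)=0$, because $\int(x+i\eta)^{-4}d\eta=0$ for real $x\ne0$. If $E(p_0)\ge2d$, then $g(p_l)\le2g(p_0)$ and $|G(p_l)-G(p_0)|\le2d\,g(p_0)^2$, so
$$|\gamma|\le Cd\,E(p_0)^{-4}.$$
This region contributes at most $C\min(1,d)$ to $I$. The region $E(p_0)<2d$ is empty unless $d>1/2$. In it all $|p_l|\le3d$, and at least one $|p_l|\ge d/2$. Hence
$$|\gamma|\le\frac Cd\sum_l\int_\R g(p_l)^3d\eta\le\frac Cd\sum_lE(p_l)^{-2},$$
and this region contributes at most $C$. The bound on $I_\Lambda$ follows from $I\le C$ when $d>\Lambda/3$. When $d\le\Lambda/3$, the condition $\max|p_l|>\Lambda$ forces $|p_0|\ge2\Lambda/3\ge2d$, and we integrate $Cd\,E(p_0)^{-4}$ over this set. This proves \eqref{I}.

\medskip\noindent\textbf{Step 2. The estimates.}
Define $\psi_l$ by $\widehat{\psi_l}=|\widehat{V_{\mu_l}}|=4\pi|k|^{-2}|\widehat{\mu_l}|$. The Sobolev and Cauchy-Schwarz inequalities give
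$$\|\psi_l\|_{L^6}+\big\||\nabla|\psi_l\big\|_{L^2}\le C\|\mu_l\|_{-1},\qquad\|\psi_l\|_{L^\infty}\le C\|\mu_l\|,$$
as well as the embedding $L^{6/5}\subset\cC$.

For $j\ge5$, \eqref{kernel} is bounded by $C^j$ times the Fourier transform of $\psi_1\cdots\psi_j$. We estimate this product in $L^2$ and in $L^{6/5}$ by placing respectively three and five factors in $L^6$, including $\psi_i$, and the others in $L^\infty$. This proves \eqref{F1}, and the bound on $I_\Lambda$ gives \eqref{F4} in the same way.

For $j=3$, the bound $I\le C$ controls the $L^2$ norm by $\prod\|\psi_l\|_{L^6}$. The bound $I\le Cd$ controls the $\cC$ norm by the $L^{6/5}$ norms of $(|\nabla|\psi_1)\psi_2\psi_3$ and its permutations. Both are at most $C\prod\|\mu_l\|_{-1}$, which proves \eqref{F1}. The latter products are bounded in $L^2\cap L^{6/5}$ by $C\prod\|\mu_l\|$, so $I_\Lambda\le Cd/\Lambda$ gives \eqref{F4}.

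These arguments involve only the moduli $|\widehat{\mu_l}|$. Hence \eqref{F2} and \eqref{F3} follow by inserting $E(k)^t\le j^t\sum_lE(k_l)^t$ or $w(k)\le\prod_lw(k_l)$ in \eqref{kernel}.

\medskip\noindent\textbf{Step 3. Symmetry.}
Up to a positive constant, $\int V_{\mu_0}F_{j,\Lambda}(\mu_1,\dots,\mu_j)$ is the integral of
$$\gamma(p_0,\dots,p_j)\,\widehat{V_{\mu_0}}(p_j-p_0)\prod_{l=1}^j\widehat{V_{\mu_l}}(p_{l-1}-p_l)$$
over $\{\max|p_l|\le\Lambda\}$. This integral converges absolutely by Step 2. Since $\overline{\gamma(p_0,\dots,p_j)}=\gamma(p_j,\dots,p_0)$, $F_\Lambda(\mu)$ is real for real $\mu$. Since $\gamma$ is invariant under cyclic permutations, $\int V_{\mu_0}\,F'(\mu)\mu_1$ is symmetric in $(\mu_0,\mu_1)$. For real $\mu$, the operator $F'(\mu)$, which is bounded on $\cC$ by \eqref{F1}, is therefore self-adjoint.\qed

\end{document}
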